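\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\wchi}{\widetilde{\chi}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Zero-pole interpolation by a change of frame]{Zero-pole interpolation
on a compact Riemann surface by a change of frame, and the matrix Fay
trisecant identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flat vector bundle, Cauchy kernel, coupling numbers, trisecant identity}

\maketitle

ABSTRACT: Ball and Vinnikov determined when two flat vector bundles over a
compact Riemann surface admit a meromorphic map with given simple zeros and
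poles in given directions, and expressed the map by Cauchy kernels. We give a
short proof of their theorem. The coupling numbers, which must be prescribed
where a zero meets a pole, are absorbed into the choice of a local frame. In
that frame the interpolation conditions say that the map is a fixed diagonal
matrix times an invertible holomorphic one. The theorem then follows from one
partial fraction expansion and the degree of a determinant. We state the
solvability criterion in a form valid for every normalization point, and
deduce the matrix and scalar trisecant identities.

\section{Introduction}\label{S:intro}

The model for this paper is a problem on rational matrix functions from the
book \cite{BGR}. {\sl Let $\lambda^1,\dots,\lambda^{n_0},\mu^1,\dots,
\mu^{n_\infty}$ be distinct complex numbers. Attach a nonzero row $x_i$ to
each $\lambda^i$ and a nonzero column $u_j$ to each $\mu^j$. One seeks a
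rational $r\times r$ matrix function $T$ with $T(\infty)=I$. The poles of $T$
are to be simple poles at the $\mu^j$, with residues whose column spaces are
$\mathbb{C}u_j$. The poles of $T^{-1}$ are to be simple poles at the
$\lambda^i$, with residues whose row spaces are $\mathbb{C}x_i$.} The answer
depends on the matrix $\Gamma=[x_iu_j/(\mu^j-\lambda^i)]$. {\sl The problem
is solvable exactly when $\Gamma$ has a two-sided inverse, and then}
\[
T(z)=I+\sum_{i,j}\frac{u_j\,(\Gamma^{-1})_{ji}\,x_i}{z-\mu^j}.
\]

In higher genus, Ball and Clancey \cite{BC} treated single-valued matrix
functions, and Ball and Vinnikov \cite{BV96} treated maps between kernel
bundles of determinantal representations. The main theorem of Ball and
Vinnikov's later paper \cite[Theorem 3.1]{BV} unites the two. There $T$ maps
one flat bundle to another, the Cauchy kernels of the bundles replace
$1/(z-w)$, and a zero may coincide with a pole. The formula for $T$ is a
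matrix form of Fay's trisecant identity \cite{Fay73}.

When the zeros and poles are disjoint and of full rank, that formula is also
found in work of Fay \cite{Fay92}. Polishchuk \cite{Pol} gave a short proof of
this case by the residue theorem; he does not treat partial directions or
coincident zeros and poles. Ball, Clancey and Vinnikov \cite{BCV} study
related problems by means of the null-pole triples of \cite{BGR}. For more on
the kernel and its connection see \cite{BZB}, and for their use in
Riemann--Hilbert problems see \cite{BR}.

Our aim is a simpler proof of the whole theorem. Much of the work in \cite{BV}
concerns the points where a zero meets a pole. At such a point one prescribes
a matrix $\rho$ of coupling numbers. It is defined through a connection whose
matrix is the constant Laurent coefficient $A$ of the Cauchy kernel. But $A$
depends on the local frame, and a change of frame gives it any value we like.
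{\em We choose the frame so that the relevant block of $A$ equals $\rho$.}
This has two effects. First, the three interpolation conditions become the
single condition
\[
T=\diag(t^{-1}I,\;I,\;tI)\cdot(\text{holomorphic and invertible}).
\]
Second, $\Gamma$ can be read directly from the constant terms of a partial
fraction expansion. Coincident points then need no separate treatment.

As a result we need neither the second connection of \cite{BV}, nor its
duality with the first, nor the two Laurent computations built on that
duality. Orders of a scalar determinant replace the theory of multiplicities
for matrix functions. We obtain $T^{-1}$ by interchanging two points, without
solving a dual problem. The kernel is constructed without cohomology on the
product of the surface with itself. The only global facts used for the main
theorem are the Riemann--Roch theorem, the residue theorem, and the fact that
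the degree of a line bundle is the sum of the orders of a nonzero meromorphic
section.

Several ideas are not ours. The partial fraction ansatz comes from
\cite{BC,BV}. The interpretation of $\ker\Gamma$ as a space of sections and
the closing degree count come from \cite{BV}. Constructing the kernel one pole
at a time, and proving its skew-symmetry by residues, follow \cite{Pol}.
Diagonal local models are classical: they are the local Smith form, and in
genus zero they define Schlesinger transformations (see \cite{JM} and
\cite[Appendix B]{BCa}, where a zero and a pole may share a point). What we
add is the reduction of the coupled problem to such a model by normalizing
$A$, and the shorter argument that results.

One point in the statement needs care. The criterion of \cite{BV} includes a
residue condition at each pole of an inverted Cauchy kernel. At a simple pole
that is not an interpolation point, our condition is exactly that one. At
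other poles the printed condition is not sufficient, as two examples will
show, and we prove the theorem with the appropriate condition there too. All
references to \cite{BV} are to the arXiv version.

Section \ref{S:kernel} constructs the kernel. Section \ref{S:int} states and
proves the interpolation theorem, together with its companion in which the
input bundle is unknown. Section \ref{S:line} derives Fay's identity.

\section{The Cauchy kernel with a fixed pole}\label{S:kernel}

Let $X$ be a compact connected Riemann surface of genus $g$, and let $\Delta$
be a square root of its canonical bundle. At each point $a\in X$ fix a
coordinate $t$ centered at $a$ and a frame $\sqrt{dt}$ of $\Delta$. Values,
derivatives and Laurent coefficients at $a$ refer to these choices, and
$\Res_a$ denotes the coefficient of $t^{-1}$. The fiber of a bundle $\chi$ at
$a$ is $\chi(a)$. We write sections of $\chi$ as columns and sections of the
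dual bundle $\chi^\vee$ as rows. Recall that flat bundles have degree $0$.

\begin{theorem}\label{T:kernel}
Let $\chi$ be a holomorphic vector bundle of rank $r$ and degree $0$ with
$h^0(\chi\otimes\Delta)=0$. For each $q\in X$ there is a unique meromorphic
section $K(\chi;\cdot,q)$ of $\operatorname{Hom}(\chi(q),\chi\otimes\Delta)$
whose only pole is a simple pole at $q$ with residue $I$. Every meromorphic
section $h$ of $\chi\otimes\Delta$ with at most simple poles satisfies
\begin{equation}\label{pf}
h=\sum_a K(\chi;\cdot,a)\Res_a h .
\end{equation}
\end{theorem}

\begin{proof}
The bundle $\chi\otimes\Delta\otimes\cO(q)$ has degree $rg$. By Riemann--Roch
its space of sections has dimension at least $rg+r(1-g)=r$. The map $\Res_q$
from this space to $\chi(q)$ is injective, since $h^0(\chi\otimes\Delta)=0$.
Hence it is bijective, and its inverse is $K(\chi;\cdot,q)$. The two sides of
\eqref{pf} differ by a holomorphic section, which must be zero.
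\end{proof}

We call $K(\chi;p,q)$ the {\em Cauchy kernel}. In a holomorphic frame of
$\chi$ near $a$,
\begin{equation}\label{A}
K(\chi;\cdot,a)=t^{-1}I+A+O(t)
\end{equation}
for some matrix $A$. For a local holomorphic section $y$ of $\chi^\vee$ put
\begin{equation}\label{conn}
(\nabla^*_\chi y)(a)=y'(a)+y(a)A .
\end{equation}
This is the constant Laurent coefficient of $y\,K(\chi;\cdot,a)$, so it does
not depend on the frame. It is the connection used in \cite{BV}, where $A\,dt$
is called $A_\ell$.

\medskip
{\bf Remark.} The dependence on the second variable is easily found.
By Riemann--Roch and Serre duality, $\chi^\vee$ also satisfies the hypotheses
of Theorem \ref{T:kernel}. For $p\ne q$, the residue theorem for the $1$-form
$K(\chi^\vee;\cdot,p)^TK(\chi;\cdot,q)$ gives
\begin{equation}\label{skew}
K(\chi;p,q)=-K(\chi^\vee;q,p)^T .
\end{equation}
So the kernel is a meromorphic half-order differential in either variable,
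and is invertible at all but finitely many values of that variable. This is
all we shall need. To compare with \cite[Theorem 2.1]{BV}, note that in a
chart $(t(p)-t(q))K(\chi;p,q)$, set equal to $I$ on the diagonal, is
holomorphic in each variable. By Hartogs' theorem a separately holomorphic
function is holomorphic. Hence the kernel is holomorphic on $X\times X$ apart
from a simple pole with residue $I$ on the diagonal, and it is the kernel
of \cite{BV}.

\section{The interpolation problem in adapted frames}\label{S:int}

Let $\chi$ and $\wchi$ be flat bundles of rank $r$ with
$h^0(\chi\otimes\Delta)=h^0(\wchi\otimes\Delta)=0$. Write $K$ and $\wK$ for
their Cauchy kernels. It is convenient to index the interpolation data by the
points of $X$. At $a\in X$ they consist of
\begin{itemize}
\item a matrix $u_a$ whose $s_a$ columns are independent vectors in
$\wchi(a)$;
\item a matrix $x_a$ whose $\tau_a$ rows are independent vectors in
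$\wchi^\vee(a)$;
\item a $\tau_a\times s_a$ matrix $\rho_a$ of coupling numbers.
\end{itemize}
Empty matrices are allowed, and $s_a=\tau_a=0$ outside a finite set of
{\em nodes}. The prescribed poles are the nodes with $s_a>0$, and the
prescribed zeros are those with $\tau_a>0$. As in \cite{BV}, the data are
assumed to satisfy the compatibility condition
\begin{equation}\label{comp}
x_au_a=0 .
\end{equation}

{\it A solution of the interpolation problem is a meromorphic bundle map
$T\colon\chi\to\wchi$ with $\det T\not\equiv0$ that has the following
properties at every $a\in X$.
\begin{enumerate}
\item[(i)] $T$ has at most a simple pole, and $\im\Res_aT=\im u_a$.
\item[(ii)] $T^{-1}$ has at most a simple pole, and $\Res_aT^{-1}$ has the
same row space as $x_a$.
\item[(iii)] Let the rows of $y$ be holomorphic sections of $\wchi^\vee$ near
$a$, with $y(a)=x_a$, and let $yT$ be holomorphic and zero at $a$. Then
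$(\nabla^*_{\wchi}y)(a)\,u_a=\rho_a$.
\end{enumerate}}
\noindent
This is the problem (ABSINT) of \cite{BV}. Away from the nodes it asks that
$T$ and $T^{-1}$ be holomorphic. Condition (iii) is empty unless $a$ is both a
zero and a pole.

We now choose the frames. Split $r$ into three blocks, of sizes $s_a$,
$r-s_a-\tau_a$ and $\tau_a$. Given a holomorphic frame of $\wchi$ near $a$,
let $A_a$ be the constant term \eqref{A} of $\wK(\cdot,a)$. Call the frame
{\em adapted} if in it
\begin{equation}\label{adapted}
u_a=\begin{bmatrix}I\\0\\0\end{bmatrix},\qquad
x_a=\begin{bmatrix}0&0&I\end{bmatrix},\qquad
x_aA_au_a=\rho_a .
\end{equation}
Adapted frames exist. By \eqref{comp}, the columns of $u_a$ extend to a basis
of $\ker x_a$. Append $\tau_a$ vectors dual to the rows of $x_a$. Any frame
whose value at $a$ is this basis satisfies the first two equations. Now
multiply the frame on the right by $I+tB$, with $B$ constant. Its value at $a$
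is unchanged, while the matrix of $\wK(\cdot,a)$ becomes
\[
(I+tB)^{-1}\bigl(t^{-1}I+A_a+O(t)\bigr)=t^{-1}I+(A_a-B)+O(t).
\]
Choose $B$ so that the lower left block of $A_a-B$ is $\rho_a$.

From now on we use a fixed adapted frame of $\wchi$, and any frame of $\chi$,
at each point $a$. Put
\[
D_a=\diag\bigl(t^{-1}I_{s_a},\;I_{r-s_a-\tau_a},\;tI_{\tau_a}\bigr).
\]
Thus $D_a=I$ when $a$ is not a node.

\begin{theorem}[Ball--Vinnikov]\label{T:main}
With $a$ and $b$ running over the nodes, define the block matrix
$\Gamma=[\Gamma_{ab}]$, the block row $K_u(p)$ and the block column
$K^x(q)$ by
\begin{gather*}
\Gamma_{ab}=\begin{cases}-x_a\wK(a,b)u_b,&a\ne b,\\
-\rho_a,&a=b,\end{cases}\\
K_u(p)=\bigl[\wK(p,b)u_b\bigr]_b,\qquad K^x(q)=\bigl[x_a\wK(a,q)\bigr]_a .
\end{gather*}
When $\Gamma$ is square and invertible, put
\[
N(p,q)=\wK(p,q)+K_u(p)\,\Gamma^{-1}K^x(q).
\]
Fix a point $q$ that is not a node and an isomorphism
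$Q\colon\chi(q)\to\wchi(q)$. A solution with $T(q)=Q$ exists if and only if
$\Gamma$ is square and invertible and, for each pole $a$ of $K(\cdot,q)^{-1}$,
\begin{equation}\label{crit}
D_a^{-1}N(\cdot,q)\,Q\,K(\cdot,q)^{-1}\ \text{is holomorphic at }a .
\end{equation}
At a simple pole $a$ that is not a node, \eqref{crit} is the residue condition
\begin{equation}\label{res}
N(a,q)\,Q\,\Res_aK(\cdot,q)^{-1}=0 .
\end{equation}
The solution is unique, and
\begin{align}
T(p)&=N(p,q)\,Q\,K(p,q)^{-1},\label{sol}\\
T(p)^{-1}&=K(q,p)^{-1}Q^{-1}N(q,p).\label{inv}
\end{align}
\end{theorem}

In \eqref{inv} the arguments of $K$ are ordered as in the proof in \cite{BV};
they are interchanged in the statement there.

Suppose there is one zero $\lambda$, with a single row $x$, and one pole
$\mu\ne\lambda$, with a single column $u$. Then \eqref{sol} is the
{\em matrix trisecant identity}
\begin{equation}\label{matrixfay}
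T(p)K(p,q)T(q)^{-1}
=\wK(p,q)-\frac{\wK(p,\mu)\,u\,x\,\wK(\lambda,q)}{x\,\wK(\lambda,\mu)\,u}.
\end{equation}

If the input bundle may be chosen freely, only the condition on $\Gamma$
remains. This is \cite[Theorem 3.2]{BV}.

\begin{theorem}[Ball--Vinnikov]\label{T:free}
Fix $\wchi$ and the data. The problem is solvable for some flat bundle $\chi$
with $h^0(\chi\otimes\Delta)=0$ if and only if $\Gamma$ is square and
invertible.
\end{theorem}

The proofs use one local lemma and one global lemma.

\begin{lemma}\label{L:local}
Let $T$ be meromorphic near $a$, with $\det T\not\equiv0$. Then
{\rm(i)--(iii)} hold at $a$ if and only if $H=D_a^{-1}T$ is holomorphic and
invertible at $a$.
\end{lemma}

\begin{proof}
Drop the subscript $a$. Let $R=\Res T$ and $\widehat R=\Res T^{-1}$, and let
$T_0$ be the constant Laurent coefficient of $T$.

We first show that, when (i) and (ii) hold, (iii) is equivalent to $xT_0=0$.
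A matrix $y$ as in (iii) exists: by (ii) we have $x=C\widehat R$ for a
constant $C$, and we may take $y=tCT^{-1}$. For any such $y$, the constant
term of $yT$ gives
\[
y'(a)R+xT_0=0 .
\]
By \eqref{conn} and \eqref{adapted}, the equation in (iii) says $y'(a)u=0$.
By (i) this means $y'(a)R=0$, that is, $xT_0=0$. In particular the choice of
$y$ does not matter.

Suppose $H$ is holomorphic and invertible. Then $T=DH$ and
$T^{-1}=H^{-1}D^{-1}$ have at most simple poles, and
\[
R=\diag(I,0,0)H(a),\qquad \widehat R=H(a)^{-1}\diag(0,0,I),\qquad xT=t\,xH .
\]
These give (i), (ii) and $xT_0=0$.

Suppose instead that (i)--(iii) hold. By (i), the first block row of $T$ has
at most a simple pole and the other two are holomorphic. The third vanishes at
$a$, since $xT_0=0$. So $H$ is holomorphic. Let $w=(w_1,w_2,w_3)$ be a
constant row with $wH(a)=0$, and write $wH=tf$ with $f$ holomorphic. Then
\[
(tw_1,\;w_2,\;t^{-1}w_3)=wD^{-1}=wHT^{-1}=f\cdot tT^{-1}.
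\]
By (ii) the right side is holomorphic, so $w_3=0$. Its value
$(0,w_2,0)=f(a)\widehat R$ lies in the row space of $x$, so $w_2=0$. Now
$wR=wH(a)=0$, and (i) gives $w_1=wu=0$. Hence $H(a)$ is invertible.
\end{proof}

Call a meromorphic section $h$ of $\wchi\otimes\Delta$ {\em admissible at $a$}
if $D_a^{-1}h$ is holomorphic there. Equivalently, $h$ has at most a simple
pole at $a$, its residue lies in $\im u_a$, and its constant Laurent
coefficient $h_0$ satisfies $x_ah_0=0$.

\begin{lemma}\label{L:global}
Let $q$ be a point that is not a node, and let $v\in\wchi(q)$. The sections
that are admissible at every $a\ne q$ and have principal part $t^{-1}v$ at $q$
are exactly
\[
h=\wK(\cdot,q)v+K_u(\cdot)\,c,\qquad\text{where}\quad \Gamma c=K^x(q)v .
\]
The column $c=[c_b]$ is determined by $h$.
\end{lemma}

\begin{proof}
By \eqref{pf}, the requirements on poles and residues say that
$h=\wK(\cdot,q)v+K_u(\cdot)c$ for some $c$. The equations $\Res_bh=u_bc_b$
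determine $c$. It remains to impose $x_ah_0=0$ at each node $a$. We have
\[
x_ah_0=x_a\wK(a,q)v+\sum_{b\ne a}x_a\wK(a,b)u_bc_b+x_aA_au_ac_a .
\]
By \eqref{adapted}, this is block $a$ of $K^x(q)v-\Gamma c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $T\colon\chi\to\wchi$ be any meromorphic map with $\det T\not\equiv0$.
Then $\det T$ is a section of a line bundle of degree $0$, so
\begin{equation}\label{deg}
\sum_{a\in X}\ord_a\det(D_a^{-1}T)=\sum_a s_a-\sum_a\tau_a .
\end{equation}
The right side is the number of columns of $\Gamma$ minus the number of rows.

Suppose $T$ is a solution with $T(q)=Q$. By Lemma \ref{L:local} the left side
of \eqref{deg} is zero, so $\Gamma$ is square. By the same lemma, $h$ is
admissible at $a$ exactly when $T^{-1}h$ is holomorphic at $a$. If
$\Gamma c=0$, then $h=K_u(\cdot)c$ is admissible everywhere, by Lemma
\ref{L:global} with $v=0$. Thus $T^{-1}h$ is a holomorphic section of
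$\chi\otimes\Delta$, whence $h=0$ and $c=0$. So $\Gamma$ is invertible.

For $e\in\chi(q)$, the section $TK(\cdot,q)e$ is admissible away from $q$ and
has principal part $t^{-1}T(q)e$ at $q$. Lemma \ref{L:global} therefore gives
\begin{equation}\label{twopoint}
T(p)K(p,q)=N(p,q)T(q).
\end{equation}
This proves \eqref{sol} and uniqueness, and \eqref{crit} follows from Lemma
\ref{L:local}. The argument for \eqref{twopoint} applies to any two distinct
points that are not nodes. Interchanging them gives $QK(q,p)=N(q,p)T(p)$,
which is \eqref{inv}; the inverse $K(q,\cdot)^{-1}$ is meromorphic by
\eqref{skew}.

Conversely, suppose $\Gamma$ is square and invertible and \eqref{crit} holds.
Define $T$ by \eqref{sol}. Both $N(\cdot,q)$ and $K(\cdot,q)$ have principal
part $t^{-1}I$ at $q$, so $T$ is holomorphic at $q$ with value $Q$. At
$a\ne q$, the matrix $D_a^{-1}N(\cdot,q)$ is holomorphic by Lemma
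\ref{L:global}. Hence $D_a^{-1}T$ is holomorphic at $a$ if $K(\cdot,q)^{-1}$
is, and by \eqref{crit} it is holomorphic at the remaining points too. The
terms on the left of \eqref{deg} are thus nonnegative. Their sum is zero, so
each is zero. By Lemma \ref{L:local}, $T$ is a solution.

Finally, let $a$ be a simple pole of $K(\cdot,q)^{-1}$ that is not a node.
Then $a\ne q$, $D_a=I$, and $N(\cdot,q)$ is holomorphic at $a$. The product in
\eqref{crit} has at most a simple pole, and its residue is the left side of
\eqref{res}.
\end{proof}

{\bf Remark.} In \cite{BV}, condition \eqref{res} is stated at every pole of
$K(\cdot,q)^{-1}$. At a node or a multiple pole it has to be replaced by
\eqref{crit}. Here are two examples with $r=1$.

{\em A pole at a node.} Let $g=1$ and $\Delta=\cO$. Prescribe one zero
$\lambda$ and one pole $\mu$, with $\lambda,\mu,q$ distinct. Take
$\chi=\cO(\lambda-q)$, so that $\lambda$ is the only pole of
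$K(\cdot,q)^{-1}$. Let $\wchi$ be a line bundle of degree $0$ other than
$\cO$, $\cO(\lambda-\mu)$ and $\chi\otimes\cO(\lambda-\mu)$. The first
exclusion gives $h^0(\wchi\otimes\Delta)=0$, and the second gives
$\Gamma\ne0$. Since $N(\lambda,q)=0$, condition \eqref{res} holds. By the
third exclusion there is no solution.

{\em A double pole.} Let $g=2$, with no nodes. Choose distinct points $a,b,q$
such that neither $2a$ nor $a+b$ is a canonical divisor. Put
$\chi\otimes\Delta=\cO(2a-q)$ and $\wchi\otimes\Delta=\cO(a+b-q)$. Both have
$h^0=0$, because $h^0(\cO(2a))=h^0(\cO(a+b))=1$. The sections $K(\cdot,q)$ and
$N(\cdot,q)=\wK(\cdot,q)$ have divisors $2a-q$ and $a+b-q$, so \eqref{res}
holds. A solution would be an isomorphism $\chi\cong\wchi$, and there is none
since $a\ne b$.

\begin{proof}[Proof of Theorem \ref{T:free}]
Necessity follows from Theorem \ref{T:main} with $Q=T(q)$. Suppose $\Gamma$ is
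square and invertible. Form $\chi$ by gluing the restriction of $\wchi$ to the
complement of the nodes to a trivial bundle on a small disk about each node
$a$, with transition matrix $D_a$. The identity map away from the nodes is a
meromorphic map $T\colon\chi\to\wchi$ whose matrix near $a$ is $D_a$. It is a
solution by Lemma \ref{L:local}.

The orders of $\det T$ give $\deg\chi=\sum_a(s_a-\tau_a)=0$. The map $T$ takes
holomorphic sections of $\chi\otimes\Delta$ to everywhere admissible sections.
These vanish by Lemma \ref{L:global} with $v=0$, so
$h^0(\chi\otimes\Delta)=0$.

For flatness we use, as \cite{BV} does, Weil's theorem: a holomorphic bundle
on $X$ is flat if all its direct summands have degree $0$ (see \cite{Gun}).
If $\chi=F_1\oplus F_2$, Riemann--Roch gives
$\deg F_i\le h^0(F_i\otimes\Delta)=0$. The two degrees sum to $0$, so both
vanish.
\end{proof}

\section{The rank one case and the trisecant identity}\label{S:line}

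Let $g\ge1$ and fix a canonical homology basis $A_j,B_j$. Let $\Omega$ be the
period matrix, $\theta$ the Riemann theta function, and $\phi$ the Abel map
from the universal cover of $X$ to $\mathbb{C}^g$. Take for $\Delta$ the theta
characteristic determined by the basis.

We use the following standard facts \cite[Chapters I and II]{Fay73}. The
function $\theta$ is even and $\mathbb{Z}^g$-periodic, and
$\theta(z+\Omega e_j)=\exp(-\pi i\Omega_{jj}-2\pi iz_j)\,\theta(z)$. The prime
form $E(q,p)$ is a holomorphic, skew-symmetric differential of order
$-\frac12$ in each variable on the universal cover. It vanishes only when $p$
and $q$ lie over the same point, and in a chart $E(q,p)/(t(p)-t(q))\to1$ as
$p\to q$. In the variable $p$ its multipliers are $1$ along $A_j$ and
$\exp\bigl(-\pi i\Omega_{jj}-2\pi i(\phi(p)-\phi(q))_j\bigr)$ along $B_j$.

\begin{corollary}[Fay]
For all $z\in\mathbb{C}^g$ and all points $p,q,\lambda,\mu$ of the universal
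cover,
\begin{align*}
&\theta(z+\phi(\lambda)-\phi(\mu))\,\theta(z+\phi(q)-\phi(p))\,
E(p,\lambda)E(q,\mu)\\
&\quad+\theta(z+\phi(\lambda)-\phi(p))\,\theta(z+\phi(q)-\phi(\mu))\,
E(\lambda,\mu)E(q,p)\\
&=\theta(z+\phi(\lambda)-\phi(\mu)+\phi(q)-\phi(p))\,\theta(z)\,
E(p,\mu)E(q,\lambda).
\end{align*}
\end{corollary}

\begin{proof}
Let $\chi_z$ be the flat line bundle with multipliers $1$ along $A_j$ and
$e^{2\pi iz_j}$ along $B_j$. If $\theta(z)\ne0$, then
\[
k_z(p,q)=\frac{\theta(z+\phi(q)-\phi(p))}{\theta(z)\,E(q,p)}
\]
is, in $p$, a section of $\chi_z\otimes\Delta$ whose only pole is a simple
pole at $q$ with residue $1$. For a holomorphic section $h$ of
$\chi_z\otimes\Delta$, the residue theorem applied to $h\,k_{-z}(\cdot,q)$
gives $h(q)=0$ for every $q$. Thus $h^0(\chi_z\otimes\Delta)=0$, and $k_z$ is
the Cauchy kernel of $\chi_z$.

Put $\tilde z=z+\phi(\lambda)-\phi(\mu)$. By continuity we may assume that
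$\theta(z)\theta(\tilde z)\ne0$ and that the four points lie over distinct
points of $X$. Then $T(p)=E(p,\lambda)/E(p,\mu)$ maps $\chi_z$ to
$\chi_{\tilde z}$ and has divisor $\lambda-\mu$. So \eqref{matrixfay} applies
and gives
\begin{multline*}
\frac{E(p,\lambda)E(q,\mu)}{E(p,\mu)E(q,\lambda)}\cdot
\frac{\theta(z+\phi(q)-\phi(p))}{\theta(z)E(q,p)}
=\frac{\theta(\tilde z+\phi(q)-\phi(p))}{\theta(\tilde z)E(q,p)}\\
-\frac{\theta(z+\phi(\lambda)-\phi(p))\,\theta(z+\phi(q)-\phi(\mu))\,
E(\mu,\lambda)}{\theta(z)\,\theta(\tilde z)\,E(\mu,p)E(q,\lambda)}.
\end{multline*}
Multiply by $\theta(z)\theta(\tilde z)E(q,p)E(p,\mu)E(q,\lambda)$ and use the
skew-symmetry of $E$.
\end{proof}

\end{document}
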